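\documentclass[10pt,journal,twocolumn,twoside]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ra}{\mathbf{a}}
\newcommand{\rb}{\mathbf{b}}
\newcommand{\rc}{\mathbf{c}}
\newcommand{\re}{\mathbf{e}}
\newcommand{\rg}{\mathbf{g}}
\newcommand{\rh}{\mathbf{h}}
\newcommand{\rmm}{\mathbf{m}}
\newcommand{\rqq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\rs}{\mathbf{s}}
\newcommand{\ru}{\mathbf{u}}
\newcommand{\rv}{\mathbf{v}}
\newcommand{\rw}{\mathbf{w}}
\newcommand{\rx}{\mathbf{x}}
\newcommand{\ry}{\mathbf{y}}
\newcommand{\rz}{\mathbf{z}}
\newcommand{\rxi}{\bm{\xi}}
\newcommand{\reta}{\bm{\eta}}
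\newcommand{\rth}{\bm{\theta}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\top}

\begin{document}
\title{A Short Proof That Linear Policies Suffice for the Rate Lower Bounds of Multi-Sensor Networked Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Tanaka, and Kim recently bounded the rates of a linear quadratic Gaussian (LQG) control system with several encoders by causally conditioned directed information. They proved that, when the sensors jointly determine the state, a class of linear policies suffices to minimize a weighted sum of these bounds. This paper gives a short proof of that theorem with no added assumptions. We subtract the effect of the control from the sensor signals and exchange the order of a double sum. Each bound then becomes a sum of mutual informations in which every argument except the controls is Gaussian, so the maximum entropy inequality applies term by term. The same identity yields the rate bound itself in a few lines. The proof also covers sensors that do not determine the state, provided that every encoder may use its past observations.
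\end{abstract}

\section{Introduction}

This paper concerns an LQG plant watched by $k$ sensors. Each sensor has its own encoder, the encoders send prefix-coded messages to a common decoder, and the decoder drives the plant. One asks how small the rates can be at a given control cost. Directed information gives lower bounds, but they are infima over all causal stochastic kernels. They become finite-dimensional problems once linear Gaussian kernels are known to suffice.

For one encoder, results of this kind are well established. Tatikonda et al.~\cite{TSM} applied sequential rate-distortion theory to LQG control. Tanaka et al.~\cite{TEM} proved that a linear Gaussian policy minimizes directed information under a quadratic cost constraint. Sabag et al.~\cite{STKH} allowed side information at the decoder. Li and Kim~\cite{LK} allowed, in addition, a noisy observation at the encoder.

For several encoders, Li, Tanaka, and Kim established a rate bound \cite[Theorem 1]{LTK} and the sufficiency of linear policies for it \cite[Theorem 2]{LTK}. Their proof of sufficiency, the only one we know for this setting, adapts that of \cite{TEM}. It compares the closed-loop law with the Gaussian law that has the same moments. The obstacle is that the terms of a directed information are conditioned on past controls, which need not be Gaussian. In \cite{LTK} this is overcome by telescoping conditional KL divergences, which requires an induction on their finiteness and a study of the supports of degenerate Gaussian measures. The argument takes five lemmas and draws on further lemmas from \cite{TEM}. We instead move the controls out of the conditioning, after which none of these steps is needed. Our contributions are the following:
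\begin{itemize}
\item In Lemma~\ref{lemma:reverse}, we rewrite the directed information from the sensors to the controls as one that runs from the controls to a Gaussian sequence whose law does not depend on the policy.
\item We deduce the rate bound of \cite{LTK}, stated here as Theorem~\ref{thm:bound}, by data processing.
\item We prove the sufficiency theorem of \cite{LTK}, stated here as Theorem~\ref{thm:linear}, by one chain of inequalities. Singular covariances, correlated sensor noises, and controls with nonzero mean are all covered.
\item In Corollary~\ref{cor:partial}, we drop the full-observation condition at the price of giving the last encoder memory.
\end{itemize}

The individual tools are known. The exchange of sums in Lemma~\ref{lemma:reverse} is the one used by Y.-H.~Kim \cite[Section I]{YHK} for feedback channels, and it is a relative of the conservation law of Massey and Massey~\cite{MM}. Derpich et al.~\cite{DSO} related directed information inside a loop to the loop's exogenous signals. Subtracting the effect of the control is standard in LQG theory; see, e.g., \cite{TSM}. Our linear policy is the least-squares policy of \cite{TEM,LTK}, and its analysis is a second-moment version of the argument of Derman and Strauch~\cite{DS}. Lemma~\ref{lemma:gauss} is a classical extremal property of Gaussian vectors, whose unconditional form is used for causal coding in \cite{DO}. What we add is the observation that Lemma~\ref{lemma:reverse} makes this property apply to each term separately.

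\textbf{Notations.}
We keep the conventions of \cite{LTK}. Random variables are bold, subscripts denote time, and superscripts denote sensors. We write $[a,b]=\{a,\dots,b\}$, $[t]=[1,t]$, and $\bar S=[k]\setminus S$. A set used as an index stacks the corresponding vectors, and an omitted superscript means all sensors. The \emph{second moments} of $\rx$ are the entries of $\EE[\rx\rx^\T]$, without centering. Logarithms are in base two. Mutual informations take values in $[0,\infty]$, where the chain rule and the data processing inequality hold without finiteness assumptions \cite{Pinsker}, and $0\cdot\infty=0$.

\textbf{Organization.}
Section~\ref{sec:problem} describes the model. Section~\ref{sec:results} proves the reversal identity and the rate bound, and states the results on linear policies. Section~\ref{sec:proofs} proves those results. The Appendix proves the Gaussian inequality.

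\section{Problem Formulation}\label{sec:problem}

The model is that of \cite{LTK}. For $t\in[T]$ and $i\in[k]$, the plant and the sensors obey
\begin{align}
\rx_{t+1}&=A_t\rx_t+B_t\ru_t+\rw_t,\label{eqn:plant}\\
\ry^i_t&=C^i_t\rx_t+\rv^i_t.\label{eqn:sensor}
\end{align}
The vectors $\rx_1,\rw_1,\dots,\rw_T,\rv_1,\dots,\rv_T$ are independent, zero-mean, and Gaussian. Their covariances are arbitrary, so they may be singular and the blocks $\rv^i_t$ of $\rv_t$ may be correlated. We put $\rv_{T+1}=0$ and collect the noises in the Gaussian vector
\begin{align*}
\rz=(\rx_1,\rw_{[T]},\rv_{[T]}).
\end{align*}
There are two sets of policies:
\begin{itemize}
\item \textbf{Coded policies} $\Gamma'$: at time $t$, encoder $i$ draws a word $\ra^i_t$ of a binary prefix code from a kernel $\PP(a^i_t|y^i_{[t]},a^i_{[t-1]})$. The decoder then draws $\ru_t$ from a kernel $\PP(u_t|u_{[t-1]},a_{[t]})$.
\item \textbf{Causal policies} $\Gamma^*$: at time $t$, the control $\ru_t$ is drawn from a kernel $\PP(u_t|y_{[t]},u_{[t-1]})$.
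\end{itemize}
A draw from a kernel can be realized as a measurable function of the kernel's arguments and a fresh uniform seed \cite[Lemma 3.22]{Kallenberg}. We let $\rth$ collect all the seeds of a policy. It is independent of $\rz$.

\begin{defn}[Rates and Cost]
With $l(\cdot)$ the length of a word and with given matrices $Q_t\succ0$ and $R_t\succ0$,
\begin{align*}
\mathsf R_i&=\frac1T\sum_{t=1}^T\EE[l(\ra^i_t)],\\
J&=\frac1T\sum_{t=1}^T\EE[\rx_{t+1}^\T Q_t\rx_{t+1}+\ru_t^\T R_t\ru_t].
\end{align*}
\end{defn}

\begin{defn}[Directed Information]
For a policy $\gamma$ and $S\subseteq[k]$, we abbreviate the causally conditioned directed information \cite{Kramer} $I(\ry^S_{[T]}\to\ru_{[T]}\Vert\ry^{\bar S}_{[T]})$ as
\begin{align*}
I_S(\gamma)=\sum_{t=1}^T I(\ry^S_{[t]};\ru_t|\ru_{[t-1]},\ry^{\bar S}_{[t]}).
\end{align*}
\end{defn}

Given weights $0=\lambda_0\le\lambda_1\le\dots\le\lambda_k$ and a cost level $d$, the problem studied in \cite{LTK} is
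\begin{align}\label{eqn:opt}
\inf_{\gamma\in\Gamma^*,\,J(\gamma)\le d}\ \sum_{i=1}^k(\lambda_i-\lambda_{i-1})\,I_{[i,k]}(\gamma).
\end{align}

\section{Lower Bound and the Sufficient Linear Policy}\label{sec:results}

In this section, we first put $I_S$ in a form that has no controls in the conditioning. We then derive the rate bound from this form and state the results on linear policies.

\subsection{Reversing the Directed Information}

Let $\rb_1=0$ and $\rb_{t+1}=A_t\rb_t+B_t\ru_t$, so that $\rb_t$ is a linear function of $\ru_{[t-1]}$. The signals of the uncontrolled plant are
\begin{align*}
\tilde\rx_t=\rx_t-\rb_t,\qquad \tilde\ry^i_t=\ry^i_t-C^i_t\rb_t.
\end{align*}
They obey \eqref{eqn:plant} and \eqref{eqn:sensor} with zero input. We record two properties, calling a map \emph{fixed} if it does not depend on the policy.
\begin{itemize}
\item[(P1)] $\tilde\rx_t$ and $\tilde\ry_t$ are fixed linear functions of $\rz$. Hence $\rx_t$ and $\ry_{[t]}$ are fixed linear functions of $(\rz,\ru_{[t-1]})$. Given $\ru_{[t-1]}$, the signals $\ry^i_{[t]}$ and $\tilde\ry^i_{[t]}$ determine each other.
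\item[(P2)] Under any policy in $\Gamma'$ or $\Gamma^*$, the pair $(\ry_{[t]},\ru_{[t]})$ is a function of $(\tilde\ry_{[t]},\rth)$. This follows from (P1) by induction on $t$.
\end{itemize}
Since $\rth$ is independent of $\rz$, (P2) shows that $\rz-\tilde\ry_{[t]}-\ru_{[t]}$ is Markov. With (P1), this gives the Markov chain
\begin{align}\label{eqn:markov}
\rz-(\ry_{[t]},\ru_{[t-1]})-\ru_t.
\end{align}

Fix $S\subseteq[k]$, and define the Gaussian sequence
\begin{align*}
\rs_t=\tilde\ry^{\bar S}_t\quad(t\in[T]),\qquad \rs_{T+1}=\rz.
\end{align*}

\begin{lemma}[Reversal]\label{lemma:reverse}
Any random variables $\rmm_1,\dots,\rmm_T$ jointly distributed with $\rz$ satisfy
\begin{align}\label{eqn:swap}
\sum_{t=1}^T I(\rz;\rmm_t|\rmm_{[t-1]},\rs_{[t]})=\sum_{t=1}^T I(\rs_{t+1};\rmm_{[t]}|\rs_{[t]}).
\end{align}
Moreover, every policy $\gamma$ in $\Gamma'$ or $\Gamma^*$ satisfies
\begin{align}\label{eqn:reverse}
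I_S(\gamma)=\sum_{t=1}^T I(\rs_{t+1};\ru_{[t]}|\rs_{[t]}).
\end{align}
\end{lemma}

\begin{proof}
Apply the chain rule to the sum of nonnegative terms
\begin{align*}
\sum_{1\le t\le\tau\le T}I(\rs_{\tau+1};\rmm_t|\rmm_{[t-1]},\rs_{[\tau]}).
\end{align*}
Summing over $\tau$ first gives the left side of \eqref{eqn:swap}, because $\rs_{[t+1,T+1]}$ and $\rz$ determine each other. Summing over $t$ first gives the right side. Next, by \eqref{eqn:markov} and then (P1),
\begin{align*}
I(\ry^S_{[t]};\ru_t|\ru_{[t-1]},\ry^{\bar S}_{[t]})
&=I(\rz,\ry^S_{[t]};\ru_t|\ru_{[t-1]},\ry^{\bar S}_{[t]})\\
&=I(\rz;\ru_t|\ru_{[t-1]},\rs_{[t]}).
\end{align*}
So \eqref{eqn:reverse} is the case $\rmm_t=\ru_t$ of \eqref{eqn:swap}.
\end{proof}

\subsection{Lower Bound}

\begin{thm}[Lower Bound {\cite[Theorem 1]{LTK}}]\label{thm:bound}
Every $\gamma'\in\Gamma'$ and $S\subseteq[k]$ satisfy $\sum_{i\in S}\mathsf R_i\ge\frac1T I_S(\gamma')$.
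\end{thm}

\begin{proof}
Let $\rmm_t=(\ra^S_t,\rth)$. By induction on $t$, $\ru_{[t]}$ is a function of $(\rmm_{[t]},\rs_{[t]})$. Indeed, $\ru_{[t-1]}$ and $\rs_{[t]}$ determine $\ry^{\bar S}_{[t]}$, from which the seeds produce $\ra^{\bar S}_{[t]}$, and the decoder then has all its inputs. Hence, by \eqref{eqn:reverse}, data processing, and \eqref{eqn:swap},
\begin{align*}
I_S(\gamma')&\le\sum_{t=1}^T I(\rs_{t+1};\rmm_{[t]}|\rs_{[t]})\\
&=I(\rz;\rth|\rs_1)+\sum_{t=1}^T I(\rz;\ra^S_t|\rth,\ra^S_{[t-1]},\rs_{[t]}).
\end{align*}
The first term is zero. The $t$-th summand is at most $\sum_{i\in S}H(\ra^i_t)$, and $H(\ra^i_t)\le\EE[l(\ra^i_t)]$ for a prefix code \cite{CT}.
\end{proof}

By \eqref{eqn:markov}, each coded policy induces a policy in $\Gamma^*$ with the same law of $(\rz,\ru_{[T]})$. Applying Theorem~\ref{thm:bound} to the sets $[i,k]$ thus shows that \eqref{eqn:opt} is a lower bound on $T\sum_i\lambda_i\mathsf R_i$ for all coded policies with $J\le d$.

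\subsection{Linear Policies Are Sufficient}

Let $\Gamma_1\subset\Gamma^*$ consist of the policies of the following form:
\begin{itemize}
\item $\rc^j_t=F^j_t\ry^j_{[t]}$ for $j\in[k-1]$;
\item $\rc^k_t=F^k_t\ry^k_t+\rh_t$, where the $\rh_t\sim\mathcal N(0,H_t)$, $H_t\succeq0$, are independent of each other and of $\rz$;
\item $\ru_t=\sum_{j=1}^k\rc^j_t+N_t\ru_{[t-1]}$.
\end{itemize}

\begin{condition}[Full Observation]\label{con:full}
For each $t\in[T]$, there is a fixed matrix $C'_t$ with $\rx_t=C'_t\ry_t$.
\end{condition}

\begin{thm}[Sufficient Linear Policy]\label{thm:linear}
Assume Condition~\ref{con:full}. For every $\gamma\in\Gamma^*$ of finite cost, there is $\gamma_1\in\Gamma_1$ with $J(\gamma_1)=J(\gamma)$ and
\begin{align*}
I_S(\gamma_1)\le I_S(\gamma)\quad\text{for all }S\subseteq[k]\text{ with }k\in S.
\end{align*}
In particular, the value of \eqref{eqn:opt} is unchanged when $\Gamma^*$ is replaced by $\Gamma_1$, so \eqref{eqn:opt} is an optimization over the finitely many matrices $F^j_t$, $N_t$, and $H_t$.
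\end{thm}

\begin{proof}
See Section~\ref{proof:linear}.
\end{proof}

The last sentence of Theorem~\ref{thm:linear} is \cite[Theorem 2]{LTK}. It follows from the preceding assertion because $k\in[i,k]$, $\lambda_i\ge\lambda_{i-1}$, and $\Gamma_1\subset\Gamma^*$.

Condition~\ref{con:full} serves only to make encoder $k$ memoryless. Define $\Gamma_0$ like $\Gamma_1$, but with $\rc^k_t=F^k_t\ry^k_{[t]}+\rh_t$.

\begin{corollary}[Partial Observation]\label{cor:partial}
Whether or not Condition~\ref{con:full} holds, for every $\gamma\in\Gamma^*$ of finite cost there is $\gamma_0\in\Gamma_0$ with $J(\gamma_0)=J(\gamma)$ and $I_S(\gamma_0)\le I_S(\gamma)$ for all $S\subseteq[k]$.
\end{corollary}

\begin{proof}
See Section~\ref{proof:partial}.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:partial}, $\Gamma_0$ suffices for every nonnegative combination of the $I_S$. This includes the objective $\sum_i\lambda_iI_{\{i\}}$, which \cite{LTK} mentions as an alternative to \eqref{eqn:opt}. For one encoder with decoder side information, the sufficiency of linear policies under partial observation is due to \cite{LK}.
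\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:linear}}\label{proof:linear}

Let $\PP$ be the law of $(\rz,\ru_{[T]})$ under $\gamma$. Its second moments are finite, since $J(\gamma)<\infty$ and $R_t\succ0$. The variables that a policy in $\Gamma_1$ may use at time $t$ form the vector
\begin{align*}
\rxi_t=(\ry^{[k-1]}_{[t]},\ry^k_t,\ru_{[t-1]}).
\end{align*}
Let $M_t\rxi_t$ be the linear least-squares estimate of $\ru_t$ from $\rxi_t$ under $\PP$, with no constant term. Let $H_t$ be the second-moment matrix of its error. Define $\gamma_1$ by
\begin{align}\label{eqn:policy}
\ru_t=M_t\rxi_t+\rh_t,\qquad\rh_t\sim\mathcal N(0,H_t),
\end{align}
with the $\rh_t$ independent of each other and of $\rz$. Splitting $M_t$ into blocks $F^1_t,\dots,F^k_t,N_t$ shows that $\gamma_1\in\Gamma_1$.

We compare $\PP$ with two zero-mean Gaussian laws of $(\rz,\ru_{[T]})$. The first is the law $\QQ$ generated by $\gamma_1$. The second is the law $\GG$ that has the same second moments as $\PP$. Under all three laws, $\rz$ has the same distribution, and the signals $\rx_t$, $\ry_t$, $\rxi_t$, $\rs_t$ are defined by the fixed linear maps of (P1). We do not need $\GG$ to come from a policy.

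\begin{lemma}\label{lemma:moments}
For every $t\in[T]$, each of the vectors $(\rxi_t,\ru_t)$ and $\rx_{t+1}$ has the same second moments under $\PP$ and $\QQ$.
\end{lemma}

\begin{proof}
We use induction on $t$. The vector $\rxi_1=\ry_1$ has the same law under $\PP$ and $\QQ$. Suppose that the second moments of $\rxi_t$ agree. Under both laws, $\ru_t-M_t\rxi_t$ is orthogonal to $\rxi_t$ and has second-moment matrix $H_t$. So the second moments of $(\rxi_t,\ru_t)$ agree.

By Condition~\ref{con:full}, $\rx_t$ is a fixed linear function of $\rxi_t$. By \eqref{eqn:plant} and \eqref{eqn:sensor}, $\rx_{t+1}$ and, for $t<T$, $\rxi_{t+1}$ are then fixed linear functions of $(\rxi_t,\ru_t)$ and $(\rw_t,\rv_{t+1})$. The latter pair has zero mean and is independent of $(\tilde\ry_{[t]},\rth)$. By (P2), it is independent of $(\rxi_t,\ru_t)$ under both laws. So the second moments of $\rx_{t+1}$ and of $\rxi_{t+1}$ agree.
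\end{proof}

Lemma~\ref{lemma:moments} gives $J(\gamma_1)=J(\gamma)$. Now let $k\in S$. Then $\reta_t=(\ru_{[t-1]},\ry^{\bar S}_{[t]})$ is a subvector of $\rxi_t$, and we have
\begin{align*}
I_S(\gamma_1)
&\stackrel{(a)}{=}\sum_{t=1}^T I_\QQ(\rxi_t;\ru_t|\reta_t)\\
&\stackrel{(b)}{=}\sum_{t=1}^T I_\GG(\rxi_t;\ru_t|\reta_t)\\
&\stackrel{(c)}{\le}\sum_{t=1}^T I_\GG(\rz;\ru_t|\ru_{[t-1]},\rs_{[t]})\\
&\stackrel{(d)}{=}\sum_{t=1}^T I_\GG(\rs_{t+1};\ru_{[t]}|\rs_{[t]})\\
&\stackrel{(e)}{\le}\sum_{t=1}^T I_\PP(\rs_{t+1};\ru_{[t]}|\rs_{[t]})
\stackrel{(f)}{=}I_S(\gamma).
\end{align*}
The steps are justified as follows.
\begin{itemize}
\item[$(a)$] By \eqref{eqn:policy}, $(\ry_{[t]},\ru_{[t-1]})-\rxi_t-\ru_t$ is Markov under $\QQ$.
\item[$(b)$] The vector $(\rxi_t,\ru_t)$ is zero-mean Gaussian under both $\QQ$ and $\GG$. In both cases it has the second moments given by $\PP$, by Lemma~\ref{lemma:moments} and by the definition of $\GG$. So its two laws coincide.
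\item[$(c)$] By (P1), $\reta_t$ and $(\ru_{[t-1]},\rs_{[t]})$ determine each other, and $\rxi_t$ is a function of $(\rz,\ru_{[t-1]})$.
\item[$(d)$] This is \eqref{eqn:swap}, which holds under any law.
\item[$(e)$] The pair $(\rs_{t+1},\rs_{[t]})$ is a linear function of $\rz$, so it is zero-mean Gaussian under $\PP$. Lemma~\ref{lemma:gauss} in the Appendix therefore applies to each term.
\item[$(f)$] This is \eqref{eqn:reverse}.
\end{itemize}
This proves Theorem~\ref{thm:linear}.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:partial}}\label{proof:partial}

Repeat the proof above with $\rxi_t=(\ry_{[t]},\ru_{[t-1]})$. The policy \eqref{eqn:policy} now lies in $\Gamma_0$, and $\reta_t$ is a subvector of $\rxi_t$ for every $S$. Condition~\ref{con:full} was used only in Lemma~\ref{lemma:moments}. In its place we use the Kalman filtering error, as in \cite{TEM,LK}:
\begin{align*}
\re_t=\tilde\rx_t-\EE[\tilde\rx_t|\tilde\ry_{[t]}].
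\end{align*}
This is a fixed linear function of $\rz$, and $\rx_t-\re_t=\rb_t+\EE[\tilde\rx_t|\tilde\ry_{[t]}]$ is a fixed linear function of $\rxi_t$. The triple $(\re_t,\rw_t,\rv_{t+1})$ is jointly Gaussian with $\tilde\ry_{[t]}$ and orthogonal to it, so it is independent of $(\tilde\ry_{[t]},\rth)$. The proof of Lemma~\ref{lemma:moments} thus applies with this triple in place of $(\rw_t,\rv_{t+1})$.\hfill$\square$

\section{Conclusion}

We gave short proofs of the multi-sensor rate bound of \cite{LTK} and of the sufficiency of linear policies for it. Both rest on the identity \eqref{eqn:reverse}, which reduces the first to data processing and the second to the maximum entropy inequality and a least-squares fit. We did not revisit the semidefinite programs of \cite{LTK}. Our argument needs the conditioning sequence to be Gaussian once the control is removed. It therefore does not reach the tighter bound of \cite[Remark 1]{LTK}, which conditions on the codewords of the other encoders.

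\appendix

This appendix proves the inequality used in step $(e)$. We use the maximum entropy inequality \cite[Theorem 8.6.5]{CT}: a vector with a density and covariance matrix $\Sigma$ has differential entropy at most $\frac12\log\det(2\pi e\Sigma)$, with equality if it is Gaussian. The bound remains valid when $\Sigma$ is the second-moment matrix, which dominates the covariance matrix.

\begin{lemma}\label{lemma:gauss}
Let $(\ra,\rb,\rc)$ have finite second moments under $\PP$, and let $(\ra,\rb)$ be zero-mean Gaussian, possibly degenerate. Let $\GG$ be the zero-mean Gaussian law with the same second moments as $\PP$. Then $I_\PP(\ra;\rc|\rb)\ge I_\GG(\ra;\rc|\rb)$.
\end{lemma}

\begin{proof}
The pair $(\ra,\rb)$ has the same law under $\PP$ and $\GG$. If $\ra$ is almost surely a linear function of $\rb$, both sides vanish. Otherwise, whiten $\ra-\EE[\ra|\rb]$ on the range of its covariance matrix. This yields a standard Gaussian vector $\rg$ that is linear in $(\ra,\rb)$, is independent of $\rb$, and together with $\rb$ determines $\ra$. With $\rqq=(\rb,\rc)$, under either law,
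\begin{align*}
I(\ra;\rc|\rb)=I(\rg;\rc|\rb)=I(\rg;\rqq).
\end{align*}
Let $\rr=\rg-K\rqq$ be the error of the linear least-squares estimate of $\rg$ from $\rqq$, and let $\Sigma=\EE[\rr\rr^\T]$. The same $K$ and $\Sigma$ serve for both laws.

We may assume $I_\PP(\rg;\rqq)<\infty$. Then, under $\PP$, $\rg$ has a conditional density given $\rqq$. Hence $\rr$ has a density and $\Sigma\succ0$. Therefore
\begin{align*}
I_\PP(\rg;\rqq)&=h(\rg)-h_\PP(\rr|\rqq)\\
&\ge h(\rg)-h_\PP(\rr)\\
&\ge h(\rg)-\tfrac12\log\det(2\pi e\Sigma).
\end{align*}
Under $\GG$, the error $\rr$ is $\mathcal N(0,\Sigma)$ and independent of $\rqq$, so the last line equals $I_\GG(\rg;\rqq)$.
\end{proof}

\end{document}
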